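\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The distance of inertial manifolds]{A short proof of the estimate on the distance of inertial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Math Subject Classification: 35B42, 35K90}

\begin{abstract}
Arrieta and Santamar\'ia proved that the inertial manifolds of two parabolic equations, posed in different phase spaces, are at distance $O(\tau|\log\tau|+\rho)$, where $\tau$ is the distance of the resolvents and $\rho$ that of the nonlinearities. We give a short and elementary proof. It yields the optimal rate $O(\tau+\rho)$, which they conjectured, under a weaker gap condition.
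\end{abstract}

\maketitle

\section{Introduction}

When the elliptic part of a semilinear parabolic equation has a wide enough gap in its spectrum, the long time dynamics takes place on an inertial manifold. This is a finite dimensional invariant graph which attracts all solutions exponentially; see \cite{SY,Z} for the general theory.

To compare the dynamics of an equation with that of a perturbation, one needs to know how far this manifold moves. Hale and Raugel \cite{HR} studied the question for thin domains. Arrieta and Santamar\'ia \cite{AS} treated abstract equations in varying Hilbert spaces. They bounded the distance of the manifolds by $C(\tau|\log\tau|+\rho)$, where $\tau$ and $\rho$ measure the perturbation of the resolvent and of the nonlinearity, and they conjectured that the logarithm is unnecessary. Their estimate is the basis of the $C^{1,\theta}$ estimates of \cite{AS2} and of the work on attractors in \cite{AS3}. For a class of problems whose limit is an ordinary differential equation, Carvalho and Pires \cite{CP} obtained the rate of the resolvents with no loss.

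The proof in \cite{AS} uses contour integrals to compare the linear semigroups on each spectral subspace. It then compares the two reduced equations, and finally the two Lyapunov--Perron integrals. The logarithm comes from integrating the bound $\min\{\tau/t,t^{-\alpha}\}$ for the difference of the semigroups.

In this work we make none of these comparisons. We take a solution $u_0$ on the limit manifold and carry it to the perturbed space as
\[
v=A_\eps^{-1}EA_0u_0 ,
\]
where $E$ is the map connecting the two spaces. A one-line computation shows that $v$ solves the perturbed equation up to an error of order $\tau+\rho$. A single energy estimate, Lemma \ref{energy}, then shows that $v$ is that close to a solution on the perturbed manifold. The same lemma supplies the regularity of $u_0$ which the computation needs.

Both ingredients have a history. The function $v$ is the abstract form of the elliptic projection of Wheeler \cite{W} in finite element analysis. Weighted $L^2$ norms of backward solutions were introduced by Miklav\v{c}i\v{c} \cite{M}, and Lemma \ref{energy} is a version of the basic estimate of that method; see \cite[Section 2]{Z}. The closest argument we know is that of Chepyzhov, Kostianko and Zelik \cite{CKZ}. They use these norms, and bounds on time derivatives, to show that the manifold of a hyperbolic relaxation depends on the relaxation parameter in a Lipschitz way at the parabolic limit. What we add is the combination of the two ingredients, which needs only convergence of the resolvents.

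The paper is arranged as follows. Section \ref{setting} contains the hypotheses and the main result, Theorem \ref{main}. In Section \ref{linear} we prove the convergence of the spectrum and the energy estimate. In Section \ref{manifolds} we apply this estimate to solutions lying on the manifolds. The theorem is proved in Section \ref{rate}, and Section \ref{final} shows that its rate is optimal. No result of \cite{AS} is used.

\section{Setting of the problem and main result}\label{setting}

We work in the setting of \cite{AS}. For $0\le\eps\le\eps_0$, let $A_\eps$ be a self-adjoint operator with compact resolvent in a separable real Hilbert space $X_\eps$, with eigenvalues
\[
0<c\le\lambda_1^\eps\le\lambda_2^\eps\le\cdots
\]
and orthonormal eigenfunctions $\varphi_i^\eps$. Fix $\alpha\in[0,1)$ and put $X_\eps^\alpha=D(A_\eps^\alpha)$. For $u$ in any of these spaces we write $\|u\|$ for the norm of $X_\eps$ and $\|u\|_\alpha=\|A_\eps^\alpha u\|$, so that $\|u\|\le c^{-\alpha}\|u\|_\alpha$. We consider the equations
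\begin{equation}\label{eq}
u'+A_\eps u=F_\eps(u),\qquad F_\eps:X_\eps^\alpha\to X_\eps .
\end{equation}
Solutions of $w'+A_\eps w=g$ are understood in the sense of the variation of constants formula. In particular, their Fourier coefficients are locally absolutely continuous and satisfy the corresponding scalar equations. Solutions of \eqref{eq} are continuous with values in $X_\eps^\alpha$.

The spaces are connected by linear maps $E:X_0\to X_\eps$ and $M:X_\eps\to X_0$, depending on $\eps$, such that $ME=I$. Both have norm at most $2$, as maps between $X_0$ and $X_\eps$ and as maps between $X_0^\alpha$ and $X_\eps^\alpha$. We make two hypotheses.

\medskip
\noindent\textbf{(H1).} $\|A_\eps^{-1}-EA_0^{-1}M\|_{\mathcal L(X_\eps,X_\eps^\alpha)}\to0$ as $\eps\to0$.

\medskip
\noindent Composing with $E$, we see that there is a function $\tau=\tau(\eps)\to0$ such that
\begin{equation}\label{D}
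D:=A_\eps^{-1}E-EA_0^{-1}\qquad\text{satisfies}\qquad \|D\|_{\mathcal L(X_0,X_\eps^\alpha)}\le\tau .
\end{equation}

\medskip
\noindent\textbf{(H2).} There are $C_F,L_F,R>0$ such that, for all $0\le\eps\le\eps_0$ and $u,v\in X_\eps^\alpha$,
\[
\|F_\eps(u)\|\le C_F,\qquad \|F_\eps(u)-F_\eps(v)\|\le L_F\|u-v\|_\alpha,\qquad F_\eps(u)=0\ \text{ if }\|u\|_\alpha>R .
\]
Moreover, $\rho=\rho(\eps):=\sup_{u\in X_0^\alpha}\|F_\eps(Eu)-EF_0(u)\|\to0$ as $\eps\to0$.

\medskip
Let $m\ge1$ satisfy the gap condition
\begin{equation}\label{gap}
\lambda_{m+1}^0-\lambda_m^0>L_F\big[(\lambda_m^0)^\alpha+(\lambda_{m+1}^0)^\alpha\big].
\end{equation}
Let $P_\eps$ be the orthogonal projection onto the span of $\varphi_1^\eps,\dots,\varphi_m^\eps$, and let $Q_\eps=I-P_\eps$. The inertial manifold of \eqref{eq} is a graph
\[
\mathcal M_\eps=\{p+\Psi_\eps(p):p\in P_\eps X_\eps\},\qquad \Psi_\eps:P_\eps X_\eps\to Q_\eps X_\eps^\alpha .
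\]
Of its properties we use only boundedness and invariance:

\medskip
\noindent\textbf{(M).} The map $\Psi_\eps$ is bounded, and each point of $\mathcal M_\eps$ is the value at $t=0$ of a solution $u:(-\infty,0]\to\mathcal M_\eps$ of \eqref{eq}.

\medskip
\noindent The existence of such manifolds is classical \cite{M,R,SY}. Remark \ref{existence} shows directly that, for small $\eps$, exactly one map $\Psi_\eps$ satisfies (M).

As in \cite{AS}, we take coordinates in the basis $P_\eps E\varphi_1^0,\dots,P_\eps E\varphi_m^0$ of $P_\eps X_\eps$ (see Lemma \ref{projections}). Thus, for $\bar p=(p_1,\dots,p_m)\in\R^m$ we set
\begin{equation}\label{Phi}
\Phi_0(\bar p)=\Psi_0(p),\qquad \Phi_\eps(\bar p)=\Psi_\eps(P_\eps Ep),\qquad\text{where } p=\sum_{i=1}^m p_i\varphi_i^0 .
\end{equation}

\begin{theorem}\label{main}
Assume {\rm (H1)}, {\rm (H2)} and \eqref{gap}, and let $\Phi_0$, $\Phi_\eps$ be the maps \eqref{Phi} of the inertial manifolds. There is a constant $C$, independent of $\eps$, such that for all small $\eps$
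\[
\sup_{\bar p\in\R^m}\|\Phi_\eps(\bar p)-E\Phi_0(\bar p)\|_{X_\eps^\alpha}\le C\,[\tau(\eps)+\rho(\eps)].
\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{AS}. There, \eqref{gap} is assumed with $12L_F$ in place of $L_F$, together with $(\lambda_m^0)^{1-\alpha}\ge24L_F/(1-\alpha)$ and $\|Eu\|\to\|u\|$ for $u\in X_0$. The manifolds of \cite{AS} are invariant graphs of Lipschitz maps with bounded support, so they satisfy (M). The bound obtained there is $C[\tau|\log\tau|+\rho]$, and $\tau\le\tau|\log\tau|$ once $\tau\le1/e$.
\end{remark}

From now on the hypotheses of the theorem are in force. We decrease $\eps_0$ when necessary, and $C$ denotes constants depending only on $\alpha$, $c$, $C_F$, $L_F$, $R$, $\lambda_m^0$ and $\lambda_{m+1}^0$.

\section{Spectral convergence and a linear estimate}\label{linear}

We begin with the eigenvalues. The device of taking high powers is the one behind K\"onig's formula \cite{K}.

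\begin{lemma}\label{eigenvalues}
For each $k$, $\lambda_k^\eps\to\lambda_k^0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $n\ge1$. Since $ME=I$, we have $(EA_0^{-1}M)^n=EA_0^{-n}M$, so (H1) gives
\[
\eta:=\|A_\eps^{-n}-EA_0^{-n}M\|_{\mathcal L(X_\eps)}\to0,\qquad \|A_0^{-n}-MA_\eps^{-n}E\|_{\mathcal L(X_0)}\le4\eta .
\]
By the min-max principle, $(\lambda_k^\eps)^{-n}$ is the distance from $A_\eps^{-n}$ to the operators of rank less than $k$. Composing with $E$ and $M$ does not increase the rank, so
\[
(\lambda_k^\eps)^{-n}\le4(\lambda_k^0)^{-n}+\eta,\qquad (\lambda_k^0)^{-n}\le4(\lambda_k^\eps)^{-n}+4\eta .
\]
Hence every limit point of $\lambda_k^0/\lambda_k^\eps$ lies in $[4^{-1/n},4^{1/n}]$, and $n$ is arbitrary.
\end{proof}

By \eqref{gap} we can fix $\mu$ with
\[
\lambda_m^0+L_F(\lambda_m^0)^\alpha<\mu<\lambda_{m+1}^0-L_F(\lambda_{m+1}^0)^\alpha .
\]
Then there is $\theta<1$ such that, for $0\le\eps\le\eps_0$,
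\begin{equation}\label{theta}
\lambda_m^\eps<\mu<\lambda_{m+1}^\eps,\qquad L_F(\lambda_i^\eps)^\alpha\le\theta\,|\lambda_i^\eps-\mu|\quad\text{for all }i .
\end{equation}
Indeed, Lemma \ref{eigenvalues} gives this for $i=m,m+1$, and the function $\lambda^\alpha/|\lambda-\mu|$ increases on $(0,\mu)$ and decreases on $(\mu,\infty)$.

For the projections we use a Sylvester equation, in the manner of Davis and Kahan \cite{DK}.

\begin{lemma}\label{projections}
The operators $S=Q_\eps EP_0$ and $T=P_\eps EQ_0$ have norm at most $C\tau$ in $\mathcal L(X_0,X_\eps^\alpha)$. Moreover,
\begin{equation}\label{iso}
\|p\|_\alpha\le4\|P_\eps Ep\|_\alpha\qquad\text{for }p\in P_0X_0,
\end{equation}
so $P_\eps E$ maps $P_0X_0$ isomorphically onto $P_\eps X_\eps$.
\end{lemma}

\begin{proof}
Both operators are bounded from $X_0$ to $X_\eps^\alpha$, and the definition of $D$ gives
\[
S=(A_\eps^{-1}Q_\eps)\,S\,(A_0P_0)-Q_\eps DA_0P_0,\qquad
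T=(A_\eps P_\eps)\,T\,(A_0^{-1}Q_0)+A_\eps P_\eps DQ_0 .
\]
Taking norms, $\|S\|\le(\lambda_m^0/\mu)\|S\|+\lambda_m^0\tau$ and $\|T\|\le(\mu/\lambda_{m+1}^0)\|T\|+\mu\tau$. Both ratios are less than $1$, which proves the first claim. Next,
\[
\|p\|_\alpha=\|M(P_\eps Ep+Sp)\|_\alpha\le2\|P_\eps Ep\|_\alpha+C\tau\|p\|_\alpha ,
\]
which gives \eqref{iso} for small $\eps$. Finally, both spaces have dimension $m$.
\end{proof}

For a real or vector valued function $w$ on $(-\infty,0]$ we write
\[
[w]=\Big(\int_{-\infty}^0e^{2\mu t}\|w(t)\|^2\,dt\Big)^{1/2}.
\]
The following lemma is our main tool.

\begin{lemma}\label{energy}
Let $0\le\eps\le\eps_0$, and let $w$ solve $w'+A_\eps w=g$ on $(-\infty,0]$. Suppose that $[A_\eps^\alpha w]<\infty$ and that $\|g(t)\|\le L_F\|w(t)\|_\alpha+r(t)$ a.e., with $[r]<\infty$. Then
\[
[A_\eps w]\le C\big(\|P_\eps w(0)\|+[r]\big).
\]
\end{lemma}

\begin{proof}
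The functions $y_i=e^{\mu t}(w,\varphi_i^\eps)$ and $g_i=e^{\mu t}(g,\varphi_i^\eps)$ are in $L^2(-\infty,0)$ and satisfy $y_i'+(\lambda_i^\eps-\mu)y_i=g_i$. Hence $y_i\in H^1(-\infty,0)$, and $y_i(t)\to0$ as $t\to-\infty$. Squaring the equation and integrating,
\[
\int_{-\infty}^0 g_i^2=\int_{-\infty}^0 (y_i')^2+(\lambda_i^\eps-\mu)^2\int_{-\infty}^0 y_i^2+(\lambda_i^\eps-\mu)\,y_i(0)^2 .
\]
The last term is nonnegative for $i>m$, and at least $-\mu y_i(0)^2$ for $i\le m$. Summing over $i$,
\begin{equation}\label{N}
N:=[(A_\eps-\mu)w]\le[g]+\sqrt\mu\,\|P_\eps w(0)\|<\infty .
\end{equation}
By \eqref{theta}, $L_F[A_\eps^\alpha w]\le\theta N$, so $[g]\le\theta N+[r]$. Therefore
\[
(1-\theta)N\le[r]+\sqrt\mu\,\|P_\eps w(0)\|.
\]
To conclude, note that $[A_\eps w]\le N+\mu c^{-\alpha}[A_\eps^\alpha w]\le CN$.
\end{proof}

\section{Solutions on the inertial manifolds}\label{manifolds}

Let $u:(-\infty,0]\to\mathcal M_\eps$ be a solution of \eqref{eq}. Its component $Q_\eps u$ is bounded in $X_\eps^\alpha$ by (M). Its component $P_\eps u$ solves an ordinary differential equation, so that
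\begin{equation}\label{ode}
\|(P_\eps u)'\|\le\lambda_m^\eps\|P_\eps u\|+C_F,\qquad
\|P_\eps u(t)\|\le\big(\|P_\eps u(0)\|+C_F|t|\big)e^{\lambda_m^\eps|t|}.
\end{equation}
Since $\mu>\lambda_m^\eps$, it follows that $[A_\eps^\alpha u]<\infty$. Thus Lemma \ref{energy} applies to these solutions and to their differences.

\begin{lemma}\label{support}
If $p\in P_\eps X_\eps$ and $\|p\|_\alpha>R$, then $\Psi_\eps(p)=0$.
\end{lemma}

\begin{proof}
For $t\le0$ the function $\tilde u(t)=e^{-A_\eps t}p$ satisfies $\|\tilde u(t)\|_\alpha>R$, so it solves \eqref{eq}. Also $[A_\eps^\alpha\tilde u]<\infty$. Let $u$ be a solution on $\mathcal M_\eps$ with $u(0)=p+\Psi_\eps(p)$. Lemma \ref{energy}, with $w=u-\tilde u$ and $r=0$, gives $u=\tilde u$.
\end{proof}

\begin{lemma}\label{regularity}
Let $u:(-\infty,0]\to\mathcal M_0$ be a solution with $\|P_0u(0)\|_\alpha\le4R$. Then $z=A_0u$ is continuous on $(-\infty,0]$ with values in $X_0$, it has a weak derivative $z'$, and
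\[
[z]+[z']+\max_{-1\le t\le0}\|z(t)\|\le C .
\]
\end{lemma}

\begin{proof}
Lemma \ref{energy} with $w=u$ and $r=C_F$ gives $[z]\le C$. For $0<h\le1$, the same lemma with $w=u-u(\cdot-h)$ and $r=0$, followed by \eqref{ode}, gives
\[
[z-z(\cdot-h)]\le C\|P_0u(0)-P_0u(-h)\|\le Ch .
\]
So the difference quotients of $z$ are bounded in the Hilbert norm $[\,\cdot\,]$. Any weak limit of them as $h\to0$ is the weak derivative $z'$, and $[z']\le C$. In particular $z$ has a continuous representative, and $u=A_0^{-1}z$ everywhere because both sides are continuous. The last bound follows from the embedding $H^1(-1,0;X_0)\subset C([-1,0];X_0)$.
\end{proof}

\begin{remark}\label{existence}
Although the proof of the theorem does not need it, we recall how \eqref{N} produces the manifolds. Given $p\in P_\eps X_\eps$ and $u$ with $[A_\eps^\alpha u]<\infty$, define for $t\le0$
\[
\mathcal Tu(t)=e^{-A_\eps t}p-\int_t^0e^{-A_\eps(t-s)}P_\eps F_\eps(u(s))\,ds+\int_{-\infty}^te^{-A_\eps(t-s)}Q_\eps F_\eps(u(s))\,ds .
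\]
Since $F_\eps$ is bounded, the last integral is continuous and bounded in $X_\eps^\alpha$, uniformly in $p$ and $u$, and $[A_\eps^\alpha\mathcal Tu]<\infty$. By \eqref{theta} and \eqref{N},
\[
L_F[A_\eps^\alpha(\mathcal Tu-\mathcal T\tilde u)]\le\theta[F_\eps(u)-F_\eps(\tilde u)]\le\theta L_F[A_\eps^\alpha(u-\tilde u)].
\]
So $\mathcal T$ has a unique fixed point $u$, which solves \eqref{eq}. Put $\Psi_\eps(p)=Q_\eps u(0)$. For $s\le0$ the translate $u(\cdot+s)$ is the fixed point for the datum $P_\eps u(s)$, so (M) holds. By Lemma \ref{energy} with $r=0$, no other map satisfies (M).
\end{remark}

\section{Rate of convergence of the manifolds}\label{rate}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\tau+\rho$, and let $\bar p$ and $p$ be as in \eqref{Phi}. If $\|p\|_\alpha>4R$, then $\Phi_0(\bar p)$ and $\Phi_\eps(\bar p)$ vanish by \eqref{iso} and Lemma \ref{support}. So assume $\|p\|_\alpha\le4R$. Let $u_0$ and $u_\eps$ be solutions on $(-\infty,0]$, lying on $\mathcal M_0$ and $\mathcal M_\eps$, with
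\[
u_0(0)=p+\Phi_0(\bar p),\qquad u_\eps(0)=P_\eps Ep+\Phi_\eps(\bar p).
\]
The function $z=A_0u_0$ satisfies the bounds of Lemma \ref{regularity}.

\smallskip
\emph{Step 1: the error equation.} Define
\[
v=A_\eps^{-1}Ez=Eu_0+Dz .
\]
Differentiating the second expression and applying $A_\eps$ to the first, we get
\[
v'+A_\eps v=Eu_0'+Dz'+Ez=EF_0(u_0)+Dz' .
\]
Hence $w=u_\eps-v$, which is continuous in $X_\eps^\alpha$ and has $[A_\eps^\alpha w]<\infty$, solves
\begin{equation}\label{error}
w'+A_\eps w=f-Dz',\qquad f=F_\eps(u_\eps)-EF_0(u_0).
\end{equation}
Since $u_\eps-Eu_0=w+Dz$, hypothesis (H2) and \eqref{D} give
\begin{equation}\label{f}
\|f\|\le L_F\|w\|_\alpha+L_F\tau\|z\|+\rho,\qquad \|Dz'\|_\alpha\le\tau\|z'\| .
\end{equation}

\smallskip
\emph{Step 2: the error is small in the mean.} We have
\[
P_\eps w(0)=-P_\eps EQ_0u_0(0)-P_\eps Dz(0),
\]
and $c\|u_0(0)\|\le\|z(0)\|\le C$. So $\|P_\eps w(0)\|\le C\tau$ by Lemma \ref{projections}. By \eqref{f} we may apply Lemma \ref{energy} to \eqref{error}, with $r=\rho+C\tau(\|z\|+\|z'\|)$. Since $[r]\le C\delta$, this yields
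\begin{equation}\label{mean}
[A_\eps^\alpha w]\le c^{\alpha-1}[A_\eps w]\le C\delta .
\end{equation}

\smallskip
\emph{Step 3: the error is small at $t=0$.} Fix $\ell\in(0,1]$ with $L_F\ell^{1-\alpha}\le(1-\alpha)/2$. By \eqref{mean} there is $t_0\in[-\ell,0]$ with $\|w(t_0)\|_\alpha\le C\delta$. Let $W$ be the maximum of $\|w\|_\alpha$ on $[t_0,0]$. We apply the variation of constants formula to \eqref{error} on this interval. The semigroup $e^{-A_\eps t}$ is a contraction of $X_\eps^\alpha$, and its norm from $X_\eps$ to $X_\eps^\alpha$ is at most $\sup_{\lambda>0}\lambda^\alpha e^{-\lambda t}\le t^{-\alpha}$. With \eqref{f} and Lemma \ref{regularity} we obtain
\[
W\le\|w(t_0)\|_\alpha+\frac{\ell^{1-\alpha}}{1-\alpha}\,(L_FW+C\delta)+\tau\int_{-1}^0\|z'\|\,dt\le\frac W2+C\delta .
\]
Thus $\|w(0)\|_\alpha\le W\le C\delta$. Finally,
\[
\Phi_\eps(\bar p)-E\Phi_0(\bar p)=w(0)+Dz(0)+Q_\eps Ep ,
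\]
and the last two terms have norm at most $C\tau$ in $X_\eps^\alpha$, by \eqref{D} and Lemma \ref{projections}.
\end{proof}

\section{Final remarks}\label{final}

We close with two comments on the statement.

\begin{remark}
Neither $\tau$ nor $\rho$ can be replaced by a quantity of smaller order. Take any $A_0$ with $\lambda_m^0<\lambda_{m+1}^0$, and let $X_\eps=X_0$ and $E=M=I$. For a small fixed $\sigma>0$ put
\[
F_0(u)=\sigma\min\{1,(2-\|A_0^\alpha u\|)_+\}\,\varphi_{m+1}^0,\qquad A_\eps=(1+a)A_0,\qquad F_\eps=(1-b)F_0,
\]
where $a=a(\eps)$ and $b=b(\eps)$ lie in $[0,1]$ and tend to $0$. All hypotheses hold, with $L_F=\sigma$, $\tau=a(\lambda_1^0)^{\alpha-1}$ and $\rho=b\sigma$. The point
\[
u_\eps^*=\frac{1-b}{1+a}\,\frac{\sigma}{\lambda_{m+1}^0}\,\varphi_{m+1}^0
\]
is an equilibrium with $P_\eps u_\eps^*=0$. Lemma \ref{energy} with $r=0$ shows that $\Phi_\eps(0)=u_\eps^*$, and likewise for $\eps=0$, where $a=b=0$. Hence $\|\Phi_\eps(0)-\Phi_0(0)\|_\alpha$ is comparable to $a+b$, that is, to $\tau+\rho$.
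\end{remark}

\begin{remark}
Condition \eqref{gap} is the sharp condition of \cite{M,R} for the existence of an inertial manifold. So the estimate asks for no more gap than the existence theory does. Both this and the removal of the logarithm use the Hilbert space structure, through the identity in Lemma \ref{energy}. We make no claim about Banach spaces.
\end{remark}

\end{document}
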